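# Searching for left sneutrino LSP with diphotons beyond the Higgs window

Claude

*Autonomous unpublished manuscript*

**Abstract.** A left sneutrino as the lightest supersymmetric particle (LSP) of the $\mu\nu$SSM is known to give a diphoton plus missing transverse energy (MET) signal at the LHC for masses of 118–132 GeV. We show that this signal can be significant from 100 to 330 GeV, for any family and with the same 100 fb$^{-1}$ at 13 TeV. The pseudoscalar left sneutrino mixes with a nearby right sneutrino and decays into photons through a Higgsino loop, with a branching ratio of 5–12% instead of 0.3%. Its scalar partner decays invisibly. We construct such points explicitly, with a standard-model-like Higgs and the measured neutrino mass splittings and mixing angles. We also show that ordinary Higgs mixing extends the signal down to 95 GeV with no mass degeneracy. The calculation is analytic. Event rates follow from an identity for the Drell–Yan transverse momentum spectrum, combined with published efficiencies and backgrounds.

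## 1 Introduction

In the '$\mu$ from $\nu$' supersymmetric standard model ($\mu\nu$SSM) [2, 3], right-handed neutrino superfields generate both the $\mu$ term and the neutrino masses. Their couplings break $R$ parity weakly, so the LSP decays and can be a left sneutrino.

Ghosh, Lara, López-Fogliani, Muñoz and Ruiz de Austri [1] studied the LHC signals of this LSP. Their only signal common to all three families is diphoton plus MET. The scalar sneutrino mixes with the Higgs boson and decays into photons, while the pseudoscalar decays into neutrinos. They obtained the range 118–132 GeV. For the tau sneutrino alone, they found signals with charged leptons up to 310 GeV. Later work addressed displaced tau sneutrinos below 100 GeV [4, 5], and treated a muon sneutrino LSP as invisible [6]. To our knowledge, the diphoton range of Ref. [1], reviewed in Ref. [3], has not been extended.

Several of our ingredients are known. Sneutrino decays through Higgs mixing were studied in bilinear $R$-parity violation [7, 8], and our perturbative diagonalization follows Ref. [8]. Loop decays into photons were computed for trilinear couplings [9]. A pure singlet pseudoscalar of the next-to-minimal model (NMSSM) decays into photons through charginos [10], and the conditions for an aligned Higgs boson in that model are given in Ref. [11].

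The new point is that the left sneutrino can inherit the singlet decays, which reverses the roles of the two states:

$$
\tilde\nu^{\mathcal I}\to\gamma\gamma,\qquad \tilde\nu^{\mathcal R}\to\nu\nu . \tag{1.1}
$$

The sneutrino mass is then no longer tied to the Higgs mass.

Sections 2 and 3 give the model and its mixings. Section 4 defines the benchmark points, and Section 5 computes their decays. The LHC rates are obtained in Section 6, and Section 7 concludes. Two derivations are placed in the Appendices.

## 2 The $\mu\nu$SSM

We use the conventions of Ref. [1], with real parameters, diagonal slepton soft masses and $v=246.2$ GeV. The neutral part of the superpotential is taken to be

$$
W=Y^\nu_{jk}\hat H_u^0\hat\nu_j\hat\nu^c_k-\lambda\,\hat\nu^c_3\hat H_u^0\hat H_d^0+\frac{\kappa}{3}(\hat\nu^c_3)^3+\sum_{r=1,2}\kappa_r\,\hat\nu_3^c(\hat\nu^c_r)^2 . \tag{2.1}
$$

For $Y^\nu\to0$ this form is protected by the sign changes of $\hat\nu^c_{1,2}$, and only $\hat\nu^c_3$ has a vacuum expectation value (VEV), $v_R/\sqrt2$.

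The fields $\hat\nu^c_{1,2}$ are heavier than the LSP and provide an ordinary seesaw, as in Ref. [12]. Their couplings conserve $R$ parity, so they do not affect the LSP decays at first order. Removing them gives the model used for the benchmarks of Ref. [1].

We define

$$
\mu=\frac{\lambda v_R}{\sqrt2},\qquad m_N=\sqrt2\kappa v_R,\qquad \xi_j=\frac{Y^\nu_{j3}}{\lambda},\qquad \ell_j=v_{jL}+v_d\,\xi_j . \tag{2.2}
$$

The LSP belongs to family $i$ and has mass $m$. We abbreviate $\xi=\xi_i$ and $x=v_{iL}/v$, and work to first order in these quantities.

With $B=T^\nu_{i3}v_R/\sqrt2+Y^\nu_{i3}\kappa v_R^2/2$, the minimization condition for $v_{iL}$ reads

$$
s_\beta B=-m^2x+\xi c_\beta\left(\mu^2+\tfrac12\lambda^2v^2s_\beta^2\right). \tag{2.3}
$$

The sneutrino masses and VEVs are inputs, and this condition fixes the soft terms $T^\nu_{j3}$.

## 3 The spectrum of the model

We use the scalar fields $h=c_\beta H_d^{\mathcal R}+s_\beta H_u^{\mathcal R}$ and $H=s_\beta H_d^{\mathcal R}-c_\beta H_u^{\mathcal R}$. The pseudoscalars are $G=c_\beta H_d^{\mathcal I}-s_\beta H_u^{\mathcal I}$ and $A=s_\beta H_d^{\mathcal I}+c_\beta H_u^{\mathcal I}$. The scalar component of $\hat\nu_3^c$ is $(v_R+S+ia)/\sqrt2$.

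At zeroth order the mass matrices are those of the NMSSM. We include the top–stop correction as a term proportional to $|H_u|^4$, and trade its coefficient for $M^2_{hh}$. Then

$$
\begin{aligned}
M^2_{hH}&=\cot\beta\,(\lambda^2v^2s_\beta^2+m_Z^2c_{2\beta}-M^2_{hh}), &
M^2_{hS}&=\tfrac{\lambda v}{\sqrt2}\left[2\mu-(A^\lambda+m_N)s_{2\beta}\right],\\
M^2_{HS}&=\tfrac{\lambda v}{\sqrt2}(A^\lambda+m_N)c_{2\beta}, &
M^2_{SS}&=m_N^2+\tfrac12m_NA^\kappa+\tfrac{\lambda^2v^2s_{2\beta}}{4\mu}A^\lambda,\\
M^2_{AA}&=\mu(2A^\lambda+m_N)/s_{2\beta}\simeq M^2_{HH}, &
M^2_{aa}&=-\tfrac32m_NA^\kappa+\tfrac{\lambda^2v^2s_{2\beta}}{4\mu}(A^\lambda+2m_N),\\
M^2_{Aa}&=\tfrac{\lambda v}{\sqrt2}(A^\lambda-m_N). &&
\end{aligned}\tag{3.1}
$$

Let $b_\phi$ be the entry that mixes the LSP with the field $\phi$. We rotate the entries in Appendix B of Ref. [1] to this basis and use Eq. (2.3). The result is

$$
\begin{aligned}
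b_h&=x(m_Z^2c_{2\beta}-m^2)-\xi\lambda^2v^2s_\beta^2c_\beta,\\
b_H&=x(m_Z^2s_{2\beta}+m^2\cot\beta)-\xi\left(\mu^2/s_\beta-\tfrac12\lambda^2v^2s_\beta c_{2\beta}\right),\\
b_S&=\tfrac{\lambda v}{\sqrt2}\left[s_\beta\left(B/\mu+\tfrac12\xi m_N\right)-2\xi\mu c_\beta\right],\\
b_G&=-m^2x,\\
b_A&=xm^2\cot\beta-\xi\left(\mu^2/s_\beta+\tfrac12\lambda^2v^2s_\beta\right),\\
b_a&=\tfrac{\lambda v}{\sqrt2}\,s_\beta\left(\tfrac32\xi m_N-B/\mu\right).
\end{aligned}\tag{3.2}
$$

In each CP sector, the components of the LSP along these fields form the vector

$$
\theta=(m^2-M^2)^{-1}b . \tag{3.3}
$$

As a check, $\theta_G=-x$, which makes the physical pseudoscalar orthogonal to the true Goldstone boson.

**Neutrino physics**

Integrating out the heavy neutral fermions (Appendix A) gives

$$
m_\nu=-\frac{\ell\,\ell^T}{4M^{\rm eff}}-\sum_{r=1,2}\frac{v_u^2\,Y^\nu_{r}Y^{\nu\,T}_{r}}{2\sqrt2\,\kappa_rv_R}. \tag{3.4}
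$$

Here $Y^\nu_r$ is the $r$th column of $Y^\nu$, and $M^{\rm eff}\simeq(g'^2/M_1+g^2/M_2)^{-1}$.

The sum over $r$ can equal any real symmetric matrix of rank at most two. Write $m_\nu=-\sum_km_kU_kU_k^T$, where $U_k$ are the columns of the lepton mixing matrix and the $m_k$ carry signs. The oscillation data, for a CP-conserving phase, are therefore reproduced whenever $\det(m_\nu+\ell\ell^T/4M^{\rm eff})=0$.

This condition only fixes the unmeasured lightest mass:

$$
m_1=\frac{(U_1\cdot\ell)^2}{4M^{\rm eff}-(U_2\cdot\ell)^2/m_2-(U_3\cdot\ell)^2/m_3}. \tag{3.5}
$$

In particular, any $\ell$ orthogonal to $U_1$ works, with $m_1=0$.

## 4 The left sneutrino as LSP

**Mixing with the right sneutrino**

We impose

$$
\lambda^2v^2s_\beta^2=m_h^2-m_Z^2c_{2\beta},\qquad A^\lambda=m_N=\frac{\mu}{s_{2\beta}},\qquad \ell_i=0 . \tag{4.1}
$$

The first two conditions give $M^2_{hH}=M^2_{hS}=M^2_{Aa}=0$. Thus $h$ is a mass eigenstate with standard model (SM) couplings [11], and $a$ is a pure singlet. The parameter $A^\kappa$ sets $m_a$ freely.

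The third condition means $x=-\xi c_\beta$. Equation (3.2) then gives $b_h=x(m_h^2-m^2)$, so

$$
\theta_h=-x,\qquad \theta_a=-\frac{b_a}{m_a^2-m^2}. \tag{4.2}
$$

For every $m$ between 100 and 330 GeV, and for any family $i$, we take

$$
\tan\beta=2,\quad \mu=500\ {\rm GeV},\quad Y^\nu_{j3}=10^{-6}\delta_{ij},\quad m_a^2-m^2=300\ {\rm GeV}^2 . \tag{4.3}
$$

The last number equals the splitting $m^2-m_h^2$ in the first benchmark of Ref. [1]. We also take $M_1\simeq0.6$ TeV and $M_2\simeq0.9$ TeV, such that $M^{\rm eff}=1480$ GeV.

We choose $\ell$ orthogonal to $U_1$, with $\ell_i=0$ and $|\ell|^2/4M^{\rm eff}=0.05$ eV. By Section 3, the neutrino data are then reproduced.

With $m_h=125.1$ GeV, these inputs give

$$
\lambda=0.652,\quad\kappa=0.408,\quad v_R=1084\ {\rm GeV},\quad \xi=1.53\times10^{-6},\quad v_{iL}=-1.7\times10^{-4}\ {\rm GeV}.
$$

In GeV$^2$, the remaining mass entries are

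$$
M^2_{AA}=1.17\times10^6,\qquad M^2_{HS}=-8.5\times10^4,\qquad M^2_{SS}=4.04\times10^5-m^2/3 .
$$

There are no tachyons, and the neutralinos and charginos lie above 450 GeV. The left sneutrino is therefore the LSP.

Equations (3.2) and (3.3) yield

$$
b_a=0.1055\ {\rm GeV}^2-1.56\times10^{-7}\,m^2,\qquad \theta_H\simeq\theta_A=(0.25\text{–}0.33)\,\xi . \tag{4.4}
$$

Hence $|\theta_a|\simeq3\times10^{-4}$ is about 200 times $\xi$, and still small enough for perturbation theory. The width of $a$ is below $2\times10^{-5}$ GeV and is negligible against the splitting.

This mixing also generates a neutrino mass at one loop [13]. That mass is not resonantly enhanced, because the loop contains both mass eigenstates. It is bounded by

$$
\frac{b_a^2}{4M^{\rm eff}}\int\!\frac{d^4k_E}{(2\pi)^4}\frac1{(k_E^2+m^2)^3}=\frac{b_a^2}{128\pi^2M^{\rm eff}m^2}\lesssim6\times10^{-4}\ {\rm eV}.
$$

**Mixing with the Higgs boson**

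Our second region requires no tuning of masses. We take $\xi\ll x$, with $H$, $A$, $S$ and $a$ heavy.

For numbers we follow the first benchmark of Ref. [1]. The electron and muon sneutrinos are co-LSPs, with $\tan\beta=10$, $M^{\rm eff}=1480$ GeV and $\ell=(4.2,\,4.2,\,0)\times10^{-4}$ GeV. Equation (3.5) gives $|m_1|\lesssim2\times10^{-3}$ eV.

## 5 Decay modes

**Decays into neutrinos**

Appendix A shows that both sneutrino states have

$$
\Gamma_{\nu\nu}=\frac{m\left(|\ell|^2+\ell_i^2\right)}{128\pi\,(M^{\rm eff})^2}. \tag{5.1}
$$

This differs from the estimate in Ref. [5] by the replacement $v_{jL}\to\ell_j$, and by the term $\ell_i^2$, which comes from identical neutrinos.

We can test it against the numerical results of Ref. [1], using $g^2=0.41$ and $g'^2=0.13$. The widths below are in units of $10^{-13}$ GeV.

| Table of Ref. [1] | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
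| Eq. (5.1) | 1.01 | 4.04 | 4.67 | 2.82 | 0.56 |
| Ref. [1] | 0.98 | 4.05 | 4.69 | 2.83 | 0.30 |

Four points agree within about 3%. We have not traced the factor of 1.9 in the fifth, and we use no number from that point.

**Decays into quarks, leptons and massive bosons**

Relative to a SM Higgs boson of the same mass, the scalar couples to $WW$ and $ZZ$, to up-type quarks and to down-type quarks with

$$
k_V=\theta_h+x,\qquad k_u=\theta_h-\theta_H\cot\beta,\qquad k_d=\theta_h+\theta_H\tan\beta . \tag{5.2}
$$

The pseudoscalar has $\tilde k_u=x+\theta_A\cot\beta$ and $\tilde k_d=-x+\theta_A\tan\beta$. When $h$ is aligned, its $Zh$ coupling is proportional to $k_V$.

Charged leptons couple like down-type quarks. For the lepton of family $i$, Higgsino mixing adds $-\xi/c_\beta$. Flavor-changing lepton modes are proportional to $\xi_{j\ne i}$, up to negligible gaugino terms, and are absent at our points.

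For Tables 1 and 4 of Ref. [1], Eq. (5.2) gives $\Gamma(WW^*)=1.8\times10^{-11}$ and $4.1\times10^{-13}$ GeV. The numerical values there are $1.7\times10^{-11}$ and $3.7\times10^{-13}$ GeV.

For the points of Eq. (4.3), Eq. (4.2) gives $k_V=0$. The tree-level $WW$, $ZZ$ and $Zh$ modes therefore vanish.

The $hh$ mode vanishes too. Let $\Phi$ be the direction of all the doublet VEVs, and let $\phi$ be an orthogonal scalar.

1. By gauge invariance, the part of the potential linear in $\phi$ is $\phi\,\Phi\,(c_1+c_2\Phi^2)$ for a doublet and $\phi\,(c_1+c_2\Phi^2)$ for a singlet.
2. Minimization requires $c_1+c_2v^2=0$.
3. Alignment together with $k_V=0$ means that $\phi$ does not mix with $\Phi$, so $c_2=0$.

Both coefficients vanish, and there is no $\phi hh$ vertex.

The remaining couplings of both states obey $|k_d|\le1.1\,\xi$, $|k_\tau|\le1.3\,\xi$ and $|k_u|\le0.33\,\xi$. With the standard partial widths [14, 15], $b\bar b$ and $\tau\tau$ contribute about $2\times10^{-5}m\xi^2$. Adding $c\bar c$, $gg$ and off-shell top pairs, we have for $m\le330$ GeV

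$$
\Gamma^{\mathcal R}_{\rm rest}\le3\times10^{-5}m\xi^2,\qquad\Gamma^{\mathcal I}_{\rm rest}\le6\times10^{-5}m\xi^2 . \tag{5.3}
$$

Since $\Gamma_{\nu\nu}=3.36\times10^{-16}\,m$, it follows that

$$
{\rm BR}(\tilde\nu^{\mathcal R}\to\nu\nu)\ge0.826 . \tag{5.4}
$$

**Decay into photons**

The field $a$ is the phase of the Higgsino mass, $\mu\to\mu(1+ia/v_R)$. The Higgsino doublet therefore induces

$$
\mathcal L=\frac{a}{8\pi v_R}\left(\alpha_2W^A_{\mu\nu}\tilde W^{A\mu\nu}+\alpha_YB_{\mu\nu}\tilde B^{\mu\nu}\right). \tag{5.5}
$$

The pseudoscalar sneutrino inherits this coupling multiplied by $\theta_a$, so

$$
\Gamma_{\gamma\gamma}=\theta_a^2\,\frac{\alpha^2m^3}{64\pi^3v_R^2}. \tag{5.6}
$$

We have set the loop form factor to one, although it is slightly larger.

The same operator gives $Z\gamma$, $ZZ$ and $WW$. Their widths relative to $\gamma\gamma$ are

$$
\frac{c^2_{2W}}{2s_W^2c_W^2}\Big(1-\frac{m_Z^2}{m^2}\Big)^3,\qquad\frac{(c_W^4+s_W^4)^2}{4s_W^4c_W^4}\,\beta_Z^3,\qquad\frac{\beta_W^3}{2s_W^4},
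$$

where $\beta_V^2=1-4m_V^2/m^2$. Using $\alpha=1/137$ for each photon and $1/128$ for each massive boson, the four modes sum to $r\,\Gamma_{\gamma\gamma}$, with

$$
r=1+0.87\,(1-m_Z^2/m^2)^3+3.8\,\beta_Z^3+10.7\,\beta_W^3 . \tag{5.7}
$$

Corrections of order $m^2/12\mu^2$ and $\lambda^2v^2/\mu^2$ are about 10%.

Table 1 lists ${\rm BR}(\tilde\nu^{\mathcal I}\to\gamma\gamma)=\Gamma_{\gamma\gamma}/(r\Gamma_{\gamma\gamma}+\Gamma_{\nu\nu}+\Gamma^{\mathcal I}_{\rm rest})$, evaluated with the bound (5.3).

| $m$ (GeV) | $10^4\lvert\theta_a\rvert$ | $\Gamma_{\gamma\gamma}$ ($10^{-14}$ GeV) | $r$ | BR$(\tilde\nu^{\mathcal I}\to\gamma\gamma)$ | $c\tau$ (mm) |
|---|---|---|---|---|---|
| 100 | 3.46 | 0.274 | 1.00 | 0.054 | ≤ 5.4 |
| 150 | 3.40 | 0.890 | 1.22 | 0.108 | ≤ 3.3 |
| 200 | 3.31 | 2.00 | 3.95 | 0.115 | ≤ 1.4 |
| 250 | 3.19 | 3.63 | 7.59 | 0.092 | ≤ 0.6 |
| 300 | 3.05 | 5.73 | 10.0 | 0.080 | ≤ 0.3 |
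| 330 | 2.95 | 7.14 | 11.0 | 0.076 | ≤ 0.3 |
| 400 | 2.68 | 10.5 | 12.6 | 0.070 | ≤ 0.2 |

*Table 1: Pseudoscalar sneutrino decays for the points of Eq. (4.3). The last row uses the rescaled point described next.*

The mechanism also works above the top threshold. Multiplying $Y^\nu_{i3}$, $v_{iL}$ and $m_a^2-m^2$ by a common factor $t$ leaves $\theta_a$ and $\Gamma_{\nu\nu}$ unchanged. Every other width scales as $t^2$.

At 400 GeV we take $t=0.1$. There $|k_u|=0.29\,\xi$, and the $t\bar t$ widths for unit coupling are below 5 GeV for a scalar and 20 GeV for a pseudoscalar [15]. This gives ${\rm BR}(\tilde\nu^{\mathcal R}\to\nu\nu)\ge0.93$.

The conditions (4.1) need not hold exactly.

- Moving $A^\lambda$ away from $m_N$ gives $a$ the coupling $|\tilde k_d|=(v/v_R)\,s_\beta^2\,|A^\lambda-m_N|/(A^\lambda+m_N/2)$. It takes a shift of about 10% or more to halve the diphoton branching ratio.
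- For $\ell_i\neq0$ one has $k_V=\lambda^2s_\beta^2v\,\ell_i/(m_h^2-m^2)$. At 300 GeV, a 10% shift of $v_{iL}$ opens $WW+ZZ$ at 3% of $\Gamma_{\nu\nu}$.

The delicate requirement is the closeness of $m_a$ to $m$.

In the Higgs-mixing region, Eqs. (3.2) and (5.2) reduce to

$$
k_V=x\,\frac{m_h^2-m_Z^2c_{2\beta}}{m_h^2-m^2},\qquad k_u=k_d=k_V-x,\qquad\tilde k_u=-\tilde k_d=x . \tag{5.8}
$$

All widths scale as $x^2$, so the branching ratios do not depend on the size of $R$-parity violation.

The scalar's diphoton coupling is $k_\gamma=(k_VA_W+k_uA_t)/(A_W+A_t)$, with the SM loop functions $A_W\simeq-7.7$ and $A_t\simeq1.8$ [15]. Below $m_h$ we have $k_V>k_u>0$, which enhances this mode. The results are in Table 2.

| $m$ (GeV) | $k_V/x$ | $k_\gamma/x$ | $\Gamma_{\rm SM}$ (MeV) | BR$_{\rm SM}(\gamma\gamma)$ | BR$(\tilde\nu^{\mathcal R}\to\gamma\gamma)$ | BR$(\tilde\nu^{\mathcal I}\to\nu\nu)$ |
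|---|---|---|---|---|---|---|
| 95 | 3.59 | 3.90 | 2.32 | 0.139% | 0.139% | 0.89 |
| 100 | 4.21 | 4.52 | 2.46 | 0.158% | 0.171% | 0.89 |
| 110 | 6.70 | 7.00 | 2.85 | 0.195% | 0.232% | 0.88 |

*Table 2: Decays in the Higgs-mixing region, with SM inputs from Ref. [14]. The scalar has $c\tau<2$ mm.*

Reference [1] required $c\tau\lesssim0.1$ mm, and this restricted its mass range for the first two families. The requirement is unnecessary for photons. Their impact parameter is of order $c\tau$ for any boost. The ATLAS pointing resolution is about 15 mm, and loose photon identification remains more than 95% efficient up to displacements of 250 mm [16]. We therefore treat the photons of Tables 1 and 2 as prompt.

## 6 Detection at the LHC

Pairs $\tilde\nu^{\mathcal R}\tilde\nu^{\mathcal I}$ are produced directly through a $Z$. They also arise from left sleptons, which decay into a sneutrino and a soft $W^*$. We use the selection of Ref. [1]: ${\rm MET}>200$ GeV, two photons with $p_T>100$ and 50 GeV, and a lepton veto.

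**Transverse momentum spectrum**

At leading order, the MET is the transverse momentum of the invisible sneutrino. The cross section above a cut $p_0$ follows from the total cross section $\sigma(m)$:

$$
\sigma(p_T>p_0;\,m)=\sigma(m_T)\left[1+\frac n2\,\frac{p_0^2}{m_T^2}\right], \tag{6.1}
$$

where $m_T^2=m^2+p_0^2$ and $n=-d\ln\sigma/d\ln m$ is evaluated at $m_T$.

To prove this, consider two scalars of equal mass produced through a vector current, with momentum $p$ in the partonic frame. Then $d\hat\sigma\propto p^3\sin^2\vartheta\,d\cos\vartheta=p_T^2\,dp_z$. The coefficient depends on $\hat s$ but not on $m$.

Absorb this coefficient and the parton luminosity into a function $F(\hat s)$, and set $q^2=\hat s/4-m_T^2$. The cut becomes $|p_z|<q$, so

$$
\sigma(p_T>p_0)=\int d\hat s\,F\int_{-q}^{q}(q^2+p_0^2-p_z^2)\,dp_z=\int d\hat s\,F\left(\tfrac43q^3+2qp_0^2\right).
$$

The first term is $\sigma(m_T)$ and the second is $-p_0^2\,d\sigma/dm_T^2$. This proves Eq. (6.1), for any parton densities evaluated at a scale fixed by $\hat s$.

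For the mass dependence we use the 13 TeV cross section $\sigma_{\tilde l}$ for a pair of left sleptons [17], interpolated by power laws:

| $m$ (GeV) | 100 | 150 | 200 | 250 | 300 | 350 | 400 | 450 |
|---|---|---|---|---|---|---|---|---|
| $\sigma_{\tilde l}$ (fb) | 271 | 63.3 | 21.8 | 9.21 | 4.43 | 2.33 | 1.31 | 0.77 |

We write $\Sigma(m)$ for Eq. (6.1) applied to $\sigma_{\tilde l}$ with $p_0=200$ GeV.

At $m=125.4$ GeV this predicts that a fraction $27.4/120.3=0.228$ of the events passes the MET cut. The full simulation in Table 9 of Ref. [1], which includes the slepton channels, gives $103.6/449.45=0.231$.

**Diphoton plus MET**

We take three inputs from that table.

1. The $\tilde\nu^{\mathcal R}\tilde\nu^{\mathcal I}$ cross section per family is 270 fb, or $2.25\,\sigma_{\tilde l}$. The ratio is 2.16 at 98 GeV and 2.33 at 146 GeV [1], so holding it fixed is conservative at high mass.
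2. The efficiency of the photon and lepton cuts, after the MET cut, is $36.4/103.6=0.35$.
3. The background after these cuts is $42\pm7$ events in 300 fb$^{-1}$, summed over all diphoton masses.

We hold the efficiency fixed as $m$ varies. This is our main approximation. Appendix B proves that the acceptance of the photon $p_T$ cuts increases with $m$ at fixed sneutrino $p_T$, so these cuts do not make it optimistic above 125 GeV. Between 95 and 125 GeV that acceptance changes by a few per cent.

For $N_f$ families and luminosity $\mathcal L$, the number of signal events is

$$
N_S=N_f\,\mathcal L\times2.25\,\Sigma(m)\times0.35\times P, \tag{6.2}
$$

where $P$ is the product of the diphoton and invisible branching ratios.

We apply no diphoton mass window, so no assumption on the shape of the background is needed. For right-sneutrino mixing, $N_f=1$ and the background is $N_B=14.1$ in 100 fb$^{-1}$.

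In the Higgs-mixing region, $N_f=2$ and we add the cut $\Delta R<1.5$ of Ref. [1], which reduces $N_B$ to 4.2. This cut costs no signal at leading order for $m<118$ GeV. Indeed, $m^2=2p_{T1}p_{T2}(\cosh\Delta\eta-\cos\Delta\phi)$, and the other cuts imply $p_{T1}p_{T2}\ge7500$ GeV$^2$. Hence $\Delta R\ge1.5$ requires $m\ge2\sin(0.75)\sqrt{7500}$ GeV $=118$ GeV.

Table 3 gives $N_S/\sqrt{N_B}$, the measure used in Ref. [1]. It also gives the Poisson significance $Z=\{2[(N_S+N_B)\ln(1+N_S/N_B)-N_S]\}^{1/2}$ [18].

| Mixing with | $m$ (GeV) | $\Sigma$ (fb) | $P$ | $N_S$ | $N_S/\sqrt{N_B}$ | $Z$ |
|---|---|---|---|---|---|---|
| Higgs | 95 | 37.9 | 0.00123 | 7.3 | 3.6 | 2.9 |
| Higgs | 100 | 36.1 | 0.00152 | 8.6 | 4.2 | 3.4 |
| Higgs | 110 | 32.5 | 0.00205 | 10.5 | 5.1 | 4.0 |
| right sneutrino | 100 | 36.1 | 0.045 | 128 | 34 | 20 |
| right sneutrino | 150 | 20.6 | 0.089 | 145 | 39 | 22 |
| right sneutrino | 200 | 11.2 | 0.095 | 84 | 22 | 15 |
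| right sneutrino | 250 | 6.13 | 0.076 | 37 | 9.8 | 7.5 |
| right sneutrino | 300 | 3.41 | 0.066 | 17.8 | 4.7 | 4.1 |
| right sneutrino | 330 | 2.42 | 0.063 | 11.9 | 3.2 | 2.8 |
| right sneutrino | 400 | 1.15 | 0.065 | 5.9 | 1.6 | 1.5 |

*Table 3: Expected events and statistical significance at 13 TeV with 100 fb$^{-1}$.*

A single left sneutrino of any family thus gives $N_S/\sqrt{N_B}>3$ in the range

$$
100\lesssim m_{\tilde\nu_{iL}}\lesssim330\ {\rm GeV}. \tag{6.3}
$$

Requiring $Z>3$ instead lowers the upper end to about 320 GeV. The 400 GeV point reaches $N_S/\sqrt{N_B}=3$ with about 370 fb$^{-1}$.

Larger splittings are also observable. Scaling $\Gamma_{\gamma\gamma}\propto(m_a^2-m^2)^{-2}$, the same criterion allows $m_a-m$ up to 5, 2.7 and 1.0 GeV at $m=100$, 200 and 300 GeV.

Existing data already test the light end of this range. Near 125 GeV, Eq. (4.3) gives a visible cross section of about 1.4 fb. ATLAS limits it to 0.4 fb in the looser region ${\rm MET}>100$ GeV [19], so a larger splitting is required there.

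The inclusive diphoton cross sections of our points are about 20 fb at 160 GeV and 0.3 fb at 400 GeV, before fiducial cuts. The ATLAS fiducial limits at these masses are 12.5 and 1.1 fb [20]. The inclusive search is therefore borderline at the first mass and insensitive at the second.

## 7 Conclusions and outlook

The diphoton plus MET signal of a left sneutrino LSP is not confined to the neighborhood of the Higgs mass. Mixing with a pseudoscalar right sneutrino extends the range from 118–132 GeV to 100–330 GeV at the same luminosity, and raises the diphoton branching ratio by a factor of about 20–40. The new range holds for every family and goes beyond the 310 GeV previously reached with tau sneutrino multileptons. Higgs mixing alone extends the signal down to 95 GeV.

Like the ranges of Ref. [1], Eq. (6.3) is a statement about benchmark points and is not a general mass bound. It requires $m_a$ to lie within about 5 GeV of $m$ at the lower end, and within 0.5 GeV at the upper end. Our results have four further limitations.

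- The widths are computed at leading order.
- The efficiency and background come from the simulation of Ref. [1], and background systematics are not included.
- We have not imposed global vacuum stability or perturbativity up to the unification scale.
- We have not made a complete comparison with collider data, including the Higgsino cascades.

The natural next step is a scan for a narrow diphoton peak between 95 and 400 GeV in events with large MET. A mass window would remove most of the background counted in Table 3.

## A Couplings to neutrinos

Let $\tilde Z=g\tilde W^0-g'\tilde B$ and $\tilde H'=\tilde H_d^0-\xi_j\nu_j$, and let $N$ be the fermion in $\hat\nu^c_3$. To first order, the mass terms are

$$
-\mathcal L=\tfrac12\big(M_1\tilde B^2+M_2\tilde W^{0\,2}+m_NN^2\big)+\tfrac12\tilde Z\,(\ell\cdot\nu+v_d\tilde H'-v_u\tilde H_u)-\mu\tilde H_u\tilde H'-\tfrac{\lambda}{\sqrt2}N(v_u\tilde H'+v_d\tilde H_u).
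$$

Define $N'=\lambda N/\sqrt2$, $\rho=\lambda^2/m_N$ and $M^{-1}=g'^2/M_1+g^2/M_2$. The equations of motion of the heavy fields are

$$
\begin{aligned}
-2M\tilde Z&=\ell\cdot\nu+v_d\tilde H'-v_u\tilde H_u, & 2N'&=\rho\,(v_u\tilde H'+v_d\tilde H_u),\\
\mu\tilde H_u&=\tfrac12v_d\tilde Z-v_uN', & \mu\tilde H'&=-\tfrac12v_u\tilde Z-v_dN' .
\end{aligned}
$$

The last three give $N'=\rho(v_d^2-v_u^2)\tilde Z/[4(\mu+\rho v_uv_d)]$. The first then becomes

$$
\tilde Z=-\frac{\ell\cdot\nu}{2M^{\rm eff}},\qquad M^{\rm eff}=M-\frac{4\mu v_uv_d+\rho v^4}{8\mu(\mu+\rho v_uv_d)} .
$$

This yields the first term of Eq. (3.4).

The only first-order vertex between the LSP and two neutrinos comes from the gauge interaction:

$$
\mathcal L=-\frac1{\sqrt2}\,\tilde\nu_i^*\nu_i\tilde Z+{\rm h.c.}=\frac{\tilde\nu^{\mathcal R}-i\tilde\nu^{\mathcal I}}{4M^{\rm eff}}\,\nu_i\,(\ell\cdot\nu)+{\rm h.c.}
$$

Each $j\ne i$ contributes $m(\ell_j/4M^{\rm eff})^2/8\pi$ to the width. For $j=i$ the amplitude doubles and the phase space halves. The sum is Eq. (5.1).

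## B Photon acceptance

Consider a spinless particle of mass $m$ and transverse momentum $p$ that decays into two photons, and set $E^2=m^2+p^2$. Let $\Pi$ be the probability that a given photon has transverse momentum below $k$. We show that $\Pi$ does not increase with $m$ at fixed $p$.

The photon's transverse momentum is $\mathbf k=\tfrac12(p+En_x,\;mn_y)$, where $\mathbf n$ is an isotropic unit vector. On the circle of radius $k$, at azimuth $\varphi$, its density is $2/(\pi\sqrt Q)$ in the region $u>w$, where

$$
Q=u^2-w^2,\qquad u=m^2+2kp\cos\varphi,\qquad w=2kE .
$$

At fixed $\mathbf n$,

$$
\frac{\partial\mathbf k}{\partial m^2}=\Big(\frac{k_x-p/2}{2E^2},\ \frac{k_y}{2m^2}\Big).
$$

The probability flux through the circle therefore gives

$$
\frac{\partial\Pi}{\partial m^2}=-\frac{k}{\pi m^2E^2}\int\frac{J\,d\varphi}{\sqrt Q},\qquad J=m^2k+p^2k\sin^2\varphi-\tfrac12m^2p\cos\varphi .
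$$

The function $f=\sin\varphi\,\sqrt{(u-w)/(u+w)}$ is periodic and vanishes at any endpoint of the integration region. We may therefore add $\tfrac p2\sqrt Q\,f'$ to $J$ without changing the integral. Using $w/(u+w)\le\tfrac12$,

$$
J+\frac p2\sqrt Q\,f'=k\left[E^2-pE\cos\varphi-\frac{w\,p^2\sin^2\varphi}{u+w}\right]\ge\frac k2\left[(E-p\cos\varphi)^2+m^2\right]>0 .
$$

Hence $\partial\Pi/\partial m^2\le0$.

For $p>200$ GeV, the harder photon always has $p_T>100$ GeV, and at most one photon can fall below $k=50$ GeV. The acceptance is thus $1-2\Pi$, which does not decrease with $m$.
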